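\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\FS}{\mathcal{FS}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Algebraization and mirror symmetry for non-algebraic elliptic surfaces}
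\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the derived category of coherent analytic sheaves on the Hopf surface is a full subcategory of the derived category of $\P^1\times E$, and hence of a Fukaya--Seidel category over $\C$. This is part of a classification. Two non-algebraic elliptic surfaces have equivalent categories of coherent sheaves exactly when they have the same Jacobian and the same local invariants at their multiple fibers. In nonzero Kodaira dimension the same criterion governs derived equivalence. In particular, a K\"ahler and a non-K\"ahler surface can have the same category of coherent sheaves. We then determine which of these derived categories embed in a smooth and proper dg category; the only obstruction is a sum of torsion points. The embedding theorem extends to Hopf and Calabi--Eckmann manifolds.
\end{abstract}

\maketitle
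\tableofcontents

\section{Introduction}

Let $q=e^{2\pi i\tau}$ with $|q|<1$, and let $E_\tau=\C^*/q^\Z$. For $n\geq1$, remove the zero section from the line bundle $\O(-n)$ on $\P^1$ and divide by $q^\Z$. The result is a principal $E_\tau$-bundle $H_n\to\P^1$ diffeomorphic to $S^1\times L(n,1)$, and $H_1$ is the classical Hopf surface. These surfaces are not K\"ahler, and their fundamental groups are all different. We will see that they have one and the same category of coherent sheaves, and that its derived category lies inside that of $\P^1\times E_\tau$.

Our motivation comes from the work of Ward \cite{Wa}. She considers the surfaces $S_\tau(\A)$ obtained from $\P^1\times E_\tau$ by two logarithmic transformations with parameters $\A=((m_0,k_0),(m_\infty,k_\infty))$. She conjectures that $D^b\Coh S_\tau(\A)$ embeds in a Fukaya category of $Y=\R\times(S^1)^3$, with boundary conditions determined by $\A$, and she constructs such an embedding for line bundles at the level of $H^0$. As she points out, line bundles and torsion sheaves do not generate: they miss the non-filtrable vector bundles. Two basic questions therefore remain. What is the whole category, and can it be placed in a Fukaya category of the usual, finite, kind?

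We answer the first question for all non-algebraic elliptic surfaces. Elliptic surfaces are compact and relatively minimal throughout, and $D^b(S)$ is the dg category of bounded complexes with coherent analytic cohomology.

\begin{defn}
A \emph{twist} of an elliptic surface $S\to C$ is a surface obtained by covering $C$ with open sets and regluing their preimages by fiberwise translations.
\end{defn}

Twists are exactly the surfaces with the same Jacobian $J$ and the same local invariants $\xi_c$ at the multiple fibers; see Section \ref{twists}.

\begin{thm}\label{classify}
For non-algebraic elliptic surfaces $S$ and $S'$, consider the conditions:
\begin{enumerate}
\item[(a)] $S'$ is isomorphic to a twist of $S$;
\item[(b)] $\Coh S$ and $\Coh S'$ are equivalent $\C$-linear abelian categories;
\item[(c)] $D^b(S)$ and $D^b(S')$ are equivalent dg categories.
\end{enumerate}
Then (a) and (b) are equivalent and imply (c). If the Kodaira dimension of $S$ is not zero, all three are equivalent.
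\end{thm}

For instance, a primary Kodaira surface and a non-algebraic two-dimensional torus with the same elliptic base and fiber have equivalent categories of coherent sheaves. So this category determines neither the first Betti number nor the existence of a K\"ahler metric.

When $J$ is a constant elliptic curve $E$, each $\xi_c$ is a torsion point of $E$. We call $S$ \emph{unbalanced} if $J$ is constant and $\sum_c\xi_c\neq0$, and \emph{balanced} otherwise. All K\"ahler elliptic surfaces are balanced, and so are all elliptic surfaces without multiple fibers.

\begin{thm}\label{algebraize}
For a non-algebraic elliptic surface $S$, the following are equivalent:
\begin{enumerate}
\item[(a)] $S$ is balanced;
\item[(b)] $D^b(S)$ embeds fully faithfully in the derived category of a smooth projective surface;
\item[(c)] $D^b(S)$ embeds fully faithfully in a smooth and proper dg category.
\end{enumerate}
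A balanced $S$ has a projective twist $S_0$. The category $D^b(S)$ is equivalent to the full subcategory of $D^b(S_0)$ of complexes whose cohomology sheaves are semistable of degree zero on a general fiber.
\end{thm}

This settles the second question for all of Ward's surfaces. Let $\FS_\tau(m,k)$ be the Fukaya--Seidel category over $\C$ of $Y$ with the boundary condition $m\phi_t+k\phi_s=0$ at both ends; it is defined in Section \ref{mirror}.

\begin{thm}\label{hms}
Suppose that $S_\tau(\A)$ is not algebraic.
\begin{enumerate}
\item[(a)] If $k_0/m_0+k_\infty/m_\infty\in\Z$, there is a full and faithful functor
\[ D^b(S_\tau(\A))\to D^\pi\FS_\tau(m_0,k_0). \]
Its image consists of the objects having zero Floer cohomology with at least one of the test objects $\mathbb T$ of Section \ref{mirror}. This case includes every $H_n$, where the test objects are Lagrangian tori and their degenerations.
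\item[(b)] Otherwise, $D^b(S_\tau(\A))$ embeds in no smooth and proper dg category, and so in no smooth and proper Fukaya category.
\end{enumerate}
\end{thm}

The phenomenon persists in higher dimensions. Following \cite{Ve2}, call a principal elliptic bundle $X\to M$ \emph{positive} if some real combination of its two Chern classes is a K\"ahler class. Classical Hopf manifolds and Calabi--Eckmann manifolds are examples.

\begin{thm}\label{higher}
Let $M$ be a smooth projective variety with $H^2(M,\O)=0$, and let $X\to M$ be a positive principal $E$-bundle. Then $D^b(X)$ is equivalent to the full subcategory of $D^b(M\times E)$ of complexes supported on finite unions of curves and slices $M\times\{\eta\}$. In particular it depends only on $M$ and $E$.
\end{thm}

The closest precedent for Theorem \ref{classify} is due to Verbitsky \cite{Ve1}, who used twistor lines to show that all generic K3 surfaces have equivalent categories of coherent sheaves, and likewise all generic tori of a given even dimension. Those manifolds are K\"ahler and contain no curves. Derived equivalences of \emph{projective} elliptic surfaces were classified by Bridgeland and Maciocia \cite{BM}. C\u{a}ld\u{a}raru, Donagi--Pantev and Ben-Bassat \cite{Ca,DP,BB} showed that Fourier--Mukai duality trades a twist for a gerbe. Br\^{\i}nz\u{a}nescu and Moraru \cite{BrMo} turned bundles on non-K\"ahler elliptic surfaces into untwisted torsion sheaves on the Jacobian surface, and used this to classify bundles of rank two. The new point here is that the gerbe can be removed from all objects and morphisms at once. To\"en and Vaqui\'e \cite{TV2} proved that $D^b(X)$ is itself smooth and proper only when $X$ is an algebraic space; we borrow their idea of mapping to a moduli space of simple objects. In the non-Archimedean setting, Abouzaid \cite{Ab} gives an embedding in the other direction, from the Fukaya category of a torus fibration to sheaves on a possibly non-algebraic mirror.

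\subsection{Regluing}
Every twist can be concentrated at one smooth fiber, where it is a translation $\sigma$ over a punctured disc. On a non-algebraic surface the fiberwise Fourier--Mukai transform of any complex is supported on a curve, and $\sigma$ becomes the tensor product with a line bundle. This line bundle need not be trivial. However, each branch of the curve approaches a single point of the central fiber, and near that point the bundle is trivial. Choosing one trivialization at each point of the central fiber makes $\sigma$ act as the identity, and sheaves can then be reglued together with the surface.

\subsection{Scope}
The functor of Theorem \ref{hms}(a) lands in a Fukaya category of Ward's manifold $Y$, but with the boundary conditions of the projective twist in place of $\A$, and in the vanishing cycle model. We do not prove her conjecture in its original form. In Kodaira dimension zero there are derived equivalences besides those of Theorem \ref{classify} (Remark \ref{swap}), and we do not classify them.

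\subsection{Organization}
Section \ref{twists} collects facts about twists. The equivalences are constructed in Section \ref{reglue}, and the converse is proved in Section \ref{reconstruct}. Section \ref{obstruction} treats unbalanced surfaces. Theorems \ref{hms} and \ref{higher} are proved in Sections \ref{mirror} and \ref{bundles}. A reader interested only in mirror symmetry for the Hopf surface can go from Section \ref{reglue} to Section \ref{mirror}.

\section{Twists of elliptic surfaces}\label{twists}

\subsection{Jacobians and local invariants}
Let $f:S\to C$ be an elliptic surface. Write $S_V=f^{-1}(V)$ and $K=\C(C)$. For $c\in C$, let $R_c$ be the completed local ring and $K_c$ its fraction field. The formal neighborhood of the fiber $S_c$ algebraizes to a regular projective $R_c$-scheme $S_{R_c}$, whose generic fiber $S_{K_c}$ is a curve of genus one.

The Jacobian $J$ is an elliptic curve over $K$ with $J_{K_c}=\Pic^0(S_{K_c})$ for every $c$. Its Lie algebra is the space of meromorphic sections of $R^1f_*\O_S$. The local invariant $\xi_c\in H^1(K_c,J)$ is the class of the torsor $S_{K_c}$; it is nonzero exactly when $S_c$ is multiple. We use the following results of Kodaira, Ogg and Shafarevich; see \cite[Ch.~IV, V]{BHPV}, \cite[Ch.~I]{FM} and \cite[Ch.~5]{CD}.
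\begin{enumerate}
\item[(F1)] A surface with a line bundle of positive square is projective. Hence, on a non-algebraic elliptic surface, all line bundles have degree zero on the fibers and all curves lie in fibers.
\item[(F2)] The pair $(J,\xi_c)$ determines the germ of $S$ along $S_c$. Hence $S'\to C$ is a twist of $S$ if and only if some isomorphism of Jacobians matches all the local invariants.
\item[(F3)] If $J$ is the constant curve $E$, then $H^1(K_c,J)=E_{\mathrm{tors}}$. Near $S_c$ the surface is $(\Delta\times E)/\mu_m$, with $\mu_m$ rotating the disc $\Delta$ and translating $E$ by multiples of $\xi_c$.
\item[(F4)] The map $H^1(K,J)\to\bigoplus_cH^1(K_c,J)$ is onto unless $J$ is constant. In that case its image consists of the families with sum zero.
\end{enumerate}
The minimal model of a torsor over $K$ is projective. So by (F2) and (F4), $S$ is balanced if and only if it has a projective twist. Kodaira's algebraic approximations of a K\"ahler elliptic surface are such twists.

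\begin{eg}\label{wardeg}
The surface $S_\tau(\A)$ has constant Jacobian $E_\tau=\C/(\Z+\tau\Z)$ and, up to a common sign, local invariants $k_0/m_0$ and $k_\infty/m_\infty$. It is balanced exactly when their sum is an integer. Then $m_0=m_\infty=m$, and with $k=k_0$ a projective twist is
\[ S_\tau((m,k),(m,-k))=(\P^1\times E_\tau)/\mu_m,\qquad (v,w)\sim(\zeta v,\zeta^{-k}w). \]
Ward's surfaces have Kodaira dimension $-\infty$. So Theorem \ref{classify} says that, for fixed $\tau$, two non-algebraic ones are derived equivalent exactly when their unordered pairs of local invariants agree up to an automorphism of $E_\tau$.
\end{eg}

\subsection{Concentrating a twist at one fiber}
Fix $o\in C$ with smooth fiber, a small disc $\Delta\ni o$, and put $U=C\setminus\{o\}$ and $\Delta^*=\Delta\setminus\{o\}$. For a holomorphic fiberwise translation $\sigma$ of $S_{\Delta^*}$, let $S^\sigma$ be obtained by gluing $S_U$ to $S_\Delta$ along $\sigma$.

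\begin{lemma}\label{onefiber}
Every twist of $S$ is of the form $S^\sigma$.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the coherent sheaf on $C$ of vertical holomorphic vector fields. These fields commute, so their flows give an exact sequence
\[ 0\to\Gamma\to\mathfrak a\to\mathcal A\to0, \]
where $\mathcal A$ is a sheaf of automorphisms of $S$ over $C$. Over the set $j:C^\circ\to C$ of regular values, $\mathcal A$ is the sheaf of all translations and $\Gamma$ is a local system. Refine the cover defining the twist so that all overlaps lie in $C^\circ$. The twist then has a class in $H^1(C,\mathcal A)$.

Since $U$ is an affine curve, $H^1(U,\mathfrak a)=0$ and $H^2(U,j_!j^*\Gamma)=0$. The quotient $\Gamma/j_!j^*\Gamma$ has finite support, so $H^2(U,\Gamma)=0$. Thus $H^1(U,\mathcal A)=0$. The class is therefore trivial on $U$ and on $\Delta$, and comes from a section $\sigma\in\mathcal A(\Delta^*)$.
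\end{proof}

\section{Regluing coherent sheaves}\label{reglue}

\subsection{Homogeneous complexes}
In this section $S$ may be algebraic.

\begin{lemma}\label{summands}
Let $F$ be a coherent sheaf on $S$. For $c$ outside a finite set, the Euler characteristics of the indecomposable summands of $F|_{S_c}$ do not depend on $c$. If $S$ is not algebraic, they are all zero.
\end{lemma}
\begin{proof}
The sheaf of algebras $\mathcal R=f_*\mathcal End(F)$ is coherent, and by generic base change its fiber at all but finitely many $c$ is $\End(F|_{S_c})$. Its meromorphic sections form a finite-dimensional $K$-algebra $A$. Pass to a finite cover of $C$ and resolve the pulled back surface. This changes neither the general fibers nor the algebraic dimension, and lets us assume that $A$ modulo its radical is a product of matrix algebras over $K$.

Write $1=\sum e_i$ with orthogonal idempotents such that $e_iAe_i$ is the sum of $K$ and a nilpotent ideal. Each $e_i$ is a map $F\to F\otimes f^*\O(D)$ for some divisor $D$; let $F_i$ be its image. For all but finitely many $c$ we have $F|_{S_c}=\bigoplus F_i|_{S_c}$, and $\End(F_i|_{S_c})$ is local. So these are the indecomposable summands. Their Euler characteristics are the intersection numbers $\det F_i\cdot S_c$, which are constant, and which vanish by (F1) if $S$ is not algebraic.
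\end{proof}

\begin{defn}
A complex $F\in D^b(S)$ is \emph{homogeneous} if $\Hom^*(P,F)=0$ for some line bundle $P$ of degree zero on some smooth fiber. Let $D^h(S)$ be the full subcategory of homogeneous complexes.
\end{defn}

\begin{lemma}\label{homog}
A complex is homogeneous if and only if its cohomology sheaves are semistable of degree zero on all but finitely many fibers. The condition can be tested over any nonempty open subset of $C$. If $S$ is not algebraic, $D^h(S)=D^b(S)$.
\end{lemma}
\begin{proof}
Up to a shift, $\Hom^*(P,F)$ is the cohomology of $P^{-1}\otimes F|_{S_c}$, with derived restriction. For all but finitely many $c$, this restriction is the sum of the shifted restrictions of the cohomology sheaves.

If the group vanishes for one $P$, then by semicontinuity it vanishes for some $P$ on each nearby fiber. The indecomposable summands on those fibers then have Euler characteristic zero, and by Lemma \ref{summands} the same holds on all but finitely many fibers.

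Conversely, an indecomposable sheaf of Euler characteristic zero on an elliptic curve is an iterated extension of a single line bundle of degree zero \cite{At}. It is thus semistable, and orthogonal to every other such line bundle. The last two claims follow from this and Lemma \ref{summands}.
\end{proof}

\subsection{Translations near a puncture}
Let $\Delta'$ run over the discs with $o\in\Delta'\subset\Delta$, and form the dg categories of germs
\[ \mathcal G=\colim_{\Delta'}D^b(S_{\Delta'}),\qquad \mathcal G^*=\colim_{\Delta'}D^b(S_{\Delta'\setminus\{o\}}), \]
with restriction functor $\rho:\mathcal G\to\mathcal G^*$.

Choose a section of $S_\Delta\to\Delta$, and let $\hat S\to\Delta$ be the dual family of elliptic curves. The Poincar\'e bundle gives equivalences $\Psi:D^b(S_V)\to D^b(\hat S_V)$ for open $V\subset\Delta$, compatible with restriction \cite{Mu,BB}. By base change, the support of $\Psi F$ is the set of $P$ with $\Hom^*(P^{-1},F)\neq0$. Let $\mathcal H\subset\mathcal G$ consist of the germs $F$ for which this support is a proper analytic subset. By Lemma \ref{homog}, a complex on $S$ or on $S^\sigma$ is homogeneous exactly when its germ at $o$ lies in $\mathcal H$.

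\begin{prop}\label{key}
For every translation $\sigma$ over $\Delta^*$, there is an isomorphism $\theta:\rho\to\sigma^*\rho$ of dg functors $\mathcal H\to\mathcal G^*$.
\end{prop}
\begin{proof}
Translating the Poincar\'e bundle by $\sigma$ multiplies it by the pullback of a line bundle on $\hat S_{\Delta^*}$. Hence $\Psi\sigma^*\cong(N\otimes-)\Psi$ for a line bundle $N$ on $\hat S_{\Delta^*}$.

For $\eta\in\hat S_o$, let $\mathcal D_\eta\subset\Psi(\mathcal G^*)$ be the full subcategory of germs whose support accumulates at no point of $\hat S_o$ other than $\eta$. Given a neighborhood of $\eta$, such a support lies inside it over a small enough punctured disc, because $\hat S_o$ is compact. So the $\mathcal D_\eta$ are mutually orthogonal. Each is preserved by $N\otimes-$.

For $F\in\mathcal H$, the support of $\Psi F$ has dimension at most one. After shrinking $\Delta'$, the components of the support that dominate $\Delta'$ meet $\hat S_o$ in finitely many points, and the other components lie in $\hat S_o$. Therefore $\Psi\rho$ maps $\mathcal H$ into the direct sum $\bigoplus_\eta\mathcal D_\eta$.

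For each $\eta$, choose a neighborhood $B_\eta$ which is the product of a disc in the base and a disc in the fiber. Then $B_\eta\setminus\hat S_o$ is Stein with $H^2(B_\eta\setminus\hat S_o,\Z)=0$, so $N$ is trivial there. Fix a trivialization. An object of $\mathcal D_\eta$ is the pushforward of its restriction to $B_\eta\setminus\hat S_o$, so the trivialization gives an isomorphism between $N\otimes-$ and the identity on $\mathcal D_\eta$. The sum of these isomorphisms over $\eta$ gives $\theta$.
\end{proof}

\subsection{The equivalence}

\begin{thm}\label{equiv}
If $S'$ is a twist of an elliptic surface $S$, there is a dg equivalence $D^h(S)\simeq D^h(S')$ which preserves the standard t-structures.
\end{thm}
\begin{proof}
By Lemma \ref{onefiber} we may take $S'=S^\sigma$. Complexes of sheaves glue along open covers, and filtered colimits commute with homotopy fiber products. So $D^h(S)$ is the homotopy fiber product of
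\[ D^b(S_U)\longrightarrow\mathcal G^*\xleftarrow{\ \rho\ }\mathcal H, \]
and $D^h(S^\sigma)$ is that of the same diagram with $\sigma^*\rho$ in place of $\rho$. Proposition \ref{key} identifies the two diagrams.

On objects, the equivalence sends a triple $(F_U,F_o,\varphi:F_U\cong\rho F_o)$ to $(F_U,F_o,\theta\varphi)$. It leaves $F_U$ and $F_o$ unchanged, so it is t-exact.
\end{proof}

Together with Lemma \ref{homog}, this proves that (a) implies (b) and (c) in Theorem \ref{classify}. Applied to a projective twist, and combined with GAGA, it proves (a)$\Rightarrow$(b) and the final assertion in Theorem \ref{algebraize}.

\begin{remark}\label{swap}
The fiberwise Fourier--Mukai transform identifies $D^h(C\times E)$ with the complexes on $C\times E$ whose support has dimension at most one. This is therefore the derived category of every non-algebraic principal $E$-bundle over $C$. If $C$ has genus one, the description is symmetric in $C$ and $E$, so primary Kodaira surfaces with base and fiber interchanged are derived equivalent. Thus the hypothesis on the Kodaira dimension in Theorem \ref{classify} cannot be dropped.
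\end{remark}

\section{Reconstruction of the local invariants}\label{reconstruct}

In this section $S$ and $S'$ are non-algebraic. Let $\B_c\subset D^b(S)$ consist of the complexes supported on $S_c$, and call the objects of $\B=\bigoplus_c\B_c$ \emph{vertical}. The remaining implications of Theorem \ref{classify} follow from Lemma \ref{vertical} and Proposition \ref{torelli}.

\subsection{Vertical objects}

\begin{lemma}\label{vertical}
Suppose that $\Coh S\simeq\Coh S'$, or that $D^b(S)\simeq D^b(S')$ and $S$ has nonzero Kodaira dimension. Then there is a dg equivalence $\Phi:D^b(S)\to D^b(S')$ with $\Phi(\B)=\B'$.
\end{lemma}
\begin{proof}
On a compact surface, $D^b(S)$ is the derived category of $\Coh S$ \cite[\S5.2]{BV}, so an abelian equivalence extends to a dg equivalence. The simple objects of $\Coh S$ are the skyscraper sheaves. By (F1), a sheaf is vertical exactly when it has no nonzero map to some skyscraper sheaf. This property is preserved.

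In the second case, the canonical bundle formula gives $\omega_S^{N}=f^*L$ and $\omega_{S'}^N=f'^*L'$ for some $N>0$, with $\deg L\neq0$. The dimension of
\[ \Hom^*(F,F\otimes\omega_S^{Nj})=H^*(C,Rf_*R\mathcal End(F)\otimes L^j) \]
is bounded in $j$ if and only if $Rf_*R\mathcal End(F)$ is torsion, that is, if and only if $F$ is vertical. Equivalences commute with Serre functors and so preserve these dimensions. Taking $F=\O_S$ shows that $\deg L'\neq0$. The same criterion then applies to $S'$.
\end{proof}

\subsection{Completion along a fiber}

\begin{lemma}\label{complete}
The Yoneda functor identifies $D^b(S_{R_c})$ with the category of dg modules over $\B_c$ all of whose values have finite-dimensional total cohomology. It identifies completion $D^b(S)\to D^b(S_{R_c})$ with the restricted Yoneda functor.
\end{lemma}
\begin{proof}
Let $z$ be a uniformizer. The category $\B_c$ compactly generates the quasi-coherent complexes on $S_{R_c}$ supported on the closed fiber. So $\B_c$-modules are the same as $z$-complete complexes \cite{DG}. Coherent complexes are complete and give finite-dimensional modules.

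Conversely, let $F$ be complete with $\Hom^*(G\otimes R_c/z,F)$ finite-dimensional for every perfect $G$. By Nakayama's lemma for complete complexes, $\Hom^*(G,F)$ is finitely generated over $R_c$. Since $S_{R_c}$ is projective, $F$ is bounded and coherent. Finally, morphisms out of an object of $\B_c$ are unchanged by completion.
\end{proof}

\begin{lemma}\label{genusone}
Let $X$ and $X'$ be curves of genus one over fields $k$ and $k'$ of characteristic zero. Any exact equivalence $\Phi:D^b(X)\to D^b(X')$ is semilinear for an isomorphism $k\to k'$. If $\Phi(\O)\cong\O$, there is a semilinear isomorphism $\psi:X\to X'$ such that $\Phi$ and $\psi_*$ induce the same map on $\Ext^1(\O,\O)$.
\end{lemma}
\begin{proof}
Every complex on $X$ is a sum of shifted sheaves. So the endomorphisms of the identity functor that commute with the shift form the ring $H^0(X,\O)=k$. This gives semilinearity, and we identify $k$ with $k'$.

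By Orlov's theorem \cite{Or2}, $\Phi$ has a kernel, so it extends to $\bar k$. There it acts on pairs (rank, degree) by an element of $SL_2(\Z)$ fixing $(1,0)$. The spherical twist $T$ by $\O$ is defined over $k$, fixes $\O$, and acts by $(r,d)\mapsto(r-d,d)$. Hence some $T^j\Phi$ acts trivially on these pairs. It sends a geometric point to an indecomposable object of class $(0,1)$, which is a shifted point. The shift is zero because $\O$ is fixed. So the kernel of $T^j\Phi$ is a line bundle on the graph of an isomorphism $\psi$, and $T^j\Phi\cong\psi_*$.

Over $\bar k$, the Fourier--Mukai transform takes $\O$ to a shift of some $\O_p$, and $T$ to the tensor product with $\O(p)$ \cite{ST}. The latter acts trivially on $\Ext^1(\O_p,\O_p)$. Thus $T$ acts trivially on $\Ext^1(\O,\O)$.
\end{proof}

\subsection{Comparison of the Jacobians}

\begin{prop}\label{torelli}
If a dg equivalence $\Phi:D^b(S)\to D^b(S')$ satisfies $\Phi(\B)=\B'$, then $S'$ is isomorphic to a twist of $S$.
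\end{prop}
\begin{proof}
Each $\B_c$ is indecomposable, since the indecomposable object $\O_{S_c}$ maps to every skyscraper sheaf on $S_c$. So $\Phi(\B_c)=\B'_{c'}$ for a bijection $c\mapsto c'$. By Lemma \ref{complete}, $\Phi$ induces equivalences $D^b(S_{R_c})\simeq D^b(S'_{R_{c'}})$ compatible with completion. Dividing by vertical objects gives equivalences
\[ \bar\Phi:D^b(S)/\B\to D^b(S')/\B',\qquad \Phi_c:D^b(S_{K_c})\to D^b(S'_{K'_{c'}}), \]
which commute with the completion functors.

By Lemma \ref{genusone}, the endomorphism ring of $\Phi_c(\O)$ is the ground field, so this object is a shift of a geometrically simple sheaf. The sheaf has degree zero because it comes from $S'$, and hence it is a line bundle \cite{At}. Thus, modulo $\B'$, the object $\Phi(\O)$ is a shift of a sheaf of rank one, which we may replace by its double dual. After a shift and a tensor product with a line bundle, we may assume $\bar\Phi(\O)\cong\O$.

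Every map from $\O$ to a vertical object vanishes on $f^*\O(-D)$ for a large effective divisor $D$. So in $D^b(S)/\B$ we have
\[ \Ext^i(\O,\O)=\colim_DH^i(S,f^*\O(D)). \]
By the Leray spectral sequence, this is $K$ for $i=0$ and $\operatorname{Lie}J$ for $i=1$. Hence $\bar\Phi$ gives a $\C$-linear field isomorphism $K\to K'$ and a semilinear isomorphism $\operatorname{Lie}J\to\operatorname{Lie}J'$.

For every $c$, these maps are restrictions of the maps induced by the isomorphism $\psi_c:S_{K_c}\to S'_{K'_{c'}}$ of Lemma \ref{genusone}. An isomorphism $K_c\to K'_{c'}$ preserves the valuations, since the units of $R_c$ are the divisible elements of $K_c^*$. So the isomorphism $C\to C'$ given by $K\to K'$ sends $c$ to $c'$. We use it to identify the two bases.

Pick $v\neq0$ in $\operatorname{Lie}J$, with image $v'$. An elliptic curve with a nonzero tangent vector at the origin has no automorphisms, and is classified by its Weierstrass coefficients $g_2,g_3$. The coefficients of $(J,v)$ and $(J',v')$ agree in $K_c$, because of $\psi_c$, and hence in $K$. So there is a unique isomorphism $\psi:(J,v)\to(J',v')$, and every $\psi_c$ induces $\psi$ on Jacobians. Thus $\psi$ carries $\xi_c$ to $\xi'_c$ for all $c$, and (F2) applies.
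\end{proof}

\section{The obstruction to algebraization}\label{obstruction}

In Theorem \ref{algebraize}, (b) clearly implies (c). Here we show that (c) implies (a). Suppose that $J$ is the constant curve $E$, and that $\Phi:D^b(S)\to\T$ is a fully faithful dg functor to a smooth and proper category. We will construct a class in $H^1(K,J)$ with local components $\xi_c$. Then $\sum\xi_c=0$ by (F4).

We use the following theorem of To\"en and Vaqui\'e \cite{TV1}. Let $\mathcal M$ be the stack whose $W$-points are the objects of $\Perf(W)\otimes\T$. The simple objects, namely those with $\Ext^{<0}=0$ and only scalar endomorphisms, form an open substack. This substack is a $\mathbb G_m$-gerbe over a quasi-separated algebraic space $M$, locally of finite type over $\C$. Let $\gamma\in H^2(M,\mathbb G_m)$ be its class. Tensor products of dg categories are understood to be split-closed.

\subsection{Families of objects}

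\begin{lemma}\label{kunneth}
For a projective scheme $W$, the external product gives an equivalence $\Perf(W)\otimes D^b(S)\simeq\Perf(W\times S)$.
\end{lemma}
\begin{proof}
It is fully faithful by the K\"unneth formula. Let $F$ be perfect on $W\times S$. For $j\gg0$, the relative form of Serre's theorems shows that $\O_W(-j)\boxtimes Rp_{S*}F(j)\to F$ is onto on cohomology sheaves, and that its source has cohomology in the same range as $F$. So the cone has smaller top degree. Iterate this on the cone. A perfect complex has no maps to complexes concentrated in very negative degrees, so $F$ is a summand of a finite extension of external products.
\end{proof}

We obtain functors $\Phi_W=\mathrm{id}\otimes\Phi:\Perf(W\times S)\to\Perf(W)\otimes\T$. They commute with pullbacks and integral transforms in the variable $W$.

\subsection{Families along a fiber}
Fix $c\in C$, and let $X_n\subset S$ be the $n$-th multiple of $S_c$. Applying $\Phi_{X_n}$ to the graph of the inclusion $X_n\to S$ gives a compatible system of objects of $\Perf(X_n)\otimes\T$. Grothendieck's existence theorem gives $\Perf(S_{R_c})=\lim\Perf(X_n)$, and $-\otimes\T$ preserves limits because $\T$ is smooth and proper. So the system defines an object $\mathcal K_c\in\Perf(S_{R_c})\otimes\T$.

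For an $R_c$-scheme $W$ and a line bundle $L$ on $W\times_{R_c}S_{R_c}$, put
\[ \Theta_c(L)=Rp_{W*}(L\otimes\mathcal K_c)\in\Perf(W)\otimes\T. \]
This commutes with base change. It therefore defines a morphism of stacks $\mathcal Pic^0(S_{K_c})\to\mathcal M$, which is the identity on scalar automorphisms.

Let $U_c\subset J_{K_c}$ be the open set over which the image is simple. We get a morphism $\phi_c:U_c\to M$, and $\phi_c^*\gamma$ is the class of the gerbe $\mathcal Pic^0(S_{K_c})\to J_{K_c}$. For $k=K$ or $K_c$ we have $\Br(k)=0$, so $\Br(J_k)=H^1(k,J)$. Under this isomorphism the class of the gerbe is $\xi_c$, up to a universal sign \cite{Ca,AKW}.

\subsection{Families along a horizontal curve}

\begin{lemma}\label{horizontal}
For each closed point $p\in J$ there is a morphism $\phi_p:\Spec\hat\O_{J,p}\to M$ with the following property. For every $c$ and every point $p'\in J_{K_c}$ over $p$, we have $p'\in U_c$, and $\phi_p$ agrees with $\phi_c$ on $\Spec\hat\O_{J_{K_c},p'}$.
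\end{lemma}
\begin{proof}
Let $W\subset C\times E$ be the $r$-th multiple of the closure of $p$. It is finite and flat over $C$, with generic point $\Spec\O_{J,p}/\mathfrak m^r$. Let $g:W\times_CS\to W$ be the projection.

We first construct a line bundle $L$ on $W\times_CS$ representing the tautological point $W\to E=\Pic^0(E)$. By (F3), a neighborhood of $S_c$ maps to $E'=E/\langle\xi_c\rangle$. Near a point of $W$ over $c$, the tautological point lifts along the \'etale map $\Pic^0(E')\to\Pic^0(E)$, and we pull back the Poincar\'e bundle of $E'$. Choosing a cover with no overlaps above multiple fibers, we see that these local bundles define a section of $R^1g_*\O^*$. Since $g_*\O=\O_W$ and $H^2(W,\O^*)=0$, the section comes from a global line bundle $L$. By construction, $L$ also represents the tautological point over each $K_c$.

As $W\times_CS$ is a Cartier divisor in $W\times S$, we may regard $L$ as a perfect complex on $W\times S$. The fiber of $\Phi_W(L)$ at a general closed point is $\Phi(P)$, for a line bundle $P$ on a smooth fiber. This is simple because $\Phi$ is fully faithful. We thus get a morphism
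\[ \phi_{p,r}:\Spec\O_{J,p}/\mathfrak m^r\to M. \]

We now compare it with $\phi_c$. Let $W_n=W\times_C\Spec R_c/z^n$. The restriction of $L$ to $W_n\times_CX_n$ is the kernel of a functor $\Perf(X_n)\to\Perf(W_n)$. Applied in the first variable, this functor sends the graph of $X_n\to S$ to $L|_{W_n\times S}$. It commutes with $\mathrm{id}\otimes\Phi$, so $\Phi_W(L)$ and $\Theta_c(L)$ are isomorphic on $W_n$, compatibly in $n$. Pass to the limit and invert $z$. This shows that $p'\in U_c$, and that the base change of $\phi_{p,r}$ to $K_c$ is the restriction of $\phi_c$.

By faithful flatness the $\phi_{p,r}$ are compatible as $r$ varies. A map from the spectrum of a complete Noetherian local ring to $M$ is the same as a compatible system of maps from its Artinian quotients. This yields $\phi_p$ and the asserted agreement.
\end{proof}

\subsection{End of the proof of Theorem \ref{algebraize}}
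Let $p$ be the origin of $J$, with local parameter $w$. The maps
\[ \phi_c:\Spec K_c(J)\to M,\qquad \phi_p:\Spec K((w))\to M \]
agree on $\Spec K_c((w))$. So they have the same image point in $M$, and its residue field embeds in
\[ K_c(J)\cap K((w))=K(J). \]
The equality holds because $K_c$ and $K((w))$ are linearly disjoint over $K$. Thus both maps descend to one map $\phi:\Spec K(J)\to M$. It is determined by $\phi_p$, so it does not depend on $c$.

Now let $p$ be any closed point of $J$. The maps $\phi$ and $\phi_p$ agree on the fraction field of $\hat\O_{J,p}$, because after a field extension both agree with $\phi_c$. Hence the class $\phi^*\gamma\in\Br(K(J))$ extends over $\hat\O_{J,p}$, and its residue at $p$ is zero. So $\phi^*\gamma$ lies in $\Br(J)=H^1(K,J)$. Its image over $K_c$ is $\phi_c^*\gamma$, which is $\xi_c$ up to the universal sign. This is the class we wanted. \qed

\section{Mirror symmetry}\label{mirror}

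\subsection{The Fukaya--Seidel category}
We use Ward's coordinates, in which $\omega=dt\wedge d\phi_t+ds\wedge d\phi_s$ on $Y=\R\times(\R/\Z)^3$. Fix coprime integers $(m,k)$ with $m>0$, and an integer $j$ with $jk\equiv1\bmod m$. Put $r=t/m$ and $\vartheta=m\phi_t+k\phi_s$. Then
\[ \omega=dr\wedge d\vartheta+d(s-kt/m)\wedge d\phi_s. \]
So $u=e^{2\pi(r+i\vartheta)}:Y\to\C^*$ is a flat symplectic bundle. Its fiber $\Sigma$ is a torus of area $m$, with coordinates $s-kt/m\in\R/\Z$ and $\phi_s\in\R/m\Z$. Its monodromy $\mu$ translates $\phi_s$ by $\pm j$.

Take the superpotential $W=u+u^{-1}$. A Lagrangian which goes to infinity over the positive real axis satisfies $m\phi_t+k\phi_s=0$ at both ends. The critical locus of $W$ consists of two tori, and the fiber over $0$ is $\Sigma\sqcup\Sigma$. Each brane $\lambda$ in $\Sigma$ gives two thimbles $\ell_0\lambda$ and $\ell_1\lambda$, with vanishing cycles $\lambda\sqcup\lambda$ and $\lambda\sqcup\mu\lambda$.

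\begin{defn}
Following \cite{Se,AKO}, $\FS_\tau(m,k)$ is the directed $A_\infty$ category on these thimbles. Its morphisms are
\[ \hom(\ell_i\lambda,\ell_i\lambda')=CF^*(\lambda,\lambda'),\qquad
\hom(\ell_0\lambda,\ell_1\lambda')=CF^*(\lambda,\lambda')\oplus CF^*(\lambda,\mu\lambda'), \]
with none from $\ell_1\lambda$ to $\ell_0\lambda'$. The operations are those of the Fukaya category $\mathcal F_\tau(\Sigma)$ on each component of the fiber. They count polygons with weight $q^{\mathrm{area}}$.
\end{defn}

\subsection{Proof of Theorem \ref{hms}}
Part (b) follows from Theorem \ref{algebraize} and Example \ref{wardeg}.

For (a), let $S_0=(\P^1\times E_\tau)/\mu_m$ be the projective twist of Example \ref{wardeg}. The invariant functions $w^m$ and $vw^j$ present $S_0$ as $\P(\O\oplus N)$ over $E_{m\tau}$, where $N$ is the flat line bundle with multiplier $q^j$. By the projective bundle formula \cite{Or1}, $D^b(S_0)$ is glued from two copies of $D^b(E_{m\tau})$ along the bimodule given by the tensor product with $\O\oplus N$. Replacing $N$ by $N^{-1}$ does not change $S_0$.

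Mirror symmetry for elliptic curves \cite{PZ,Po} gives an $A_\infty$ equivalence $D^\pi\mathcal F_\tau(\Sigma)\simeq D^b(E_{m\tau})$. It takes the circles on which the first coordinate is constant to points, and the circle $\phi_s=a$ to the flat bundle with multiplier $q^{\pm a}$. So $\mu$ corresponds to an autoequivalence which fixes every point and sends $\O$ to $N^{\pm1}$. Its kernel is then $N^{\pm1}$ on the diagonal. The two gluing bimodules agree, and therefore
\[ D^\pi\FS_\tau(m,k)\simeq D^b(S_0). \]

Define the \emph{test objects} $\mathbb T$ to be those corresponding to line bundles of degree zero on smooth fibers of the elliptic fibration of $S_0$. By Lemma \ref{homog} and Theorem \ref{equiv}, $D^b(S_\tau(\A))\simeq D^h(S_0)$. By definition this is the subcategory of objects orthogonal to some $\mathbb T$. \qed

\begin{eg}[Hopf surface]
For $H_1$ we have $m=1$ and $Y=T^*S^1\times\Sigma$. Let $\lambda$ be a circle $\phi_s=\mathrm{const}$ with a unitary local system of rank one. The test objects are the cones of the morphisms $\ell_0\lambda\to\ell_1\lambda$ given by nonzero vectors $(a,b)\in\C^2$. For $ab\neq0$, the cone is the surgery of the two thimbles: a torus $\{t=0,\ \phi_s=\mathrm{const}\}$ with a local system.

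The non-filtrable bundles now have explicit mirrors. Let $Z\subset\P^1\times E_\tau$ be an irreducible curve of degree $d\geq2$ over $\P^1$. Under Remark \ref{swap}, $\O_Z$ corresponds, up to a shift, to a bundle of rank $d$ on $H_1$. Since $Z$ is reduced and irreducible, this bundle has no subsheaf of smaller positive rank. Now $\O_Z$ is the cone of one map between external products of line bundles. So the mirror of the bundle is the cone of one morphism between two product branes.
\end{eg}

\begin{eg}[Kodaira surfaces and tori]
Abouzaid and Smith \cite{AS} identify $D^\pi\mathcal F(T^4)$ with the derived category of the square of the Tate curve over the Novikov field $\Lambda$. If $j(E_\tau)$ is transcendental, there is a field isomorphism $\C\cong\Lambda$ taking $E_\tau$ to the Tate curve. Under this change of scalars, Theorem \ref{algebraize} embeds in $D^\pi\mathcal F(T^4)$ the derived category of every primary Kodaira surface, and of every non-algebraic torus, with base and fiber $E_\tau$.
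\end{eg}

\section{Principal elliptic bundles in higher dimensions}\label{bundles}

We now prove Theorem \ref{higher}. The fiberwise Fourier--Mukai transform gives an equivalence $D^b(X)\simeq D^b(M\times\hat E,\beta)$, where $\beta$ is the analytic gerbe of line bundles of degree zero on the fibers \cite{DP,BB}. Its topological class is
\[ \delta\beta=c_1\cup a_1+c_2\cup a_2\in H^3(M\times\hat E,\Z), \]
where $c_1,c_2$ are the two Chern classes of $X$ and $a_1,a_2$ is a basis of $H^1(\hat E,\Z)$.

\subsection{Supports}

\begin{lemma}\label{supports}
Each irreducible component $W$ of the support of a $\beta$-twisted coherent sheaf is a curve or lies in a slice $M\times\{\eta\}$.
\end{lemma}
\begin{proof}
The sheaf pulls back to a sheaf of some rank $r>0$ on a resolution $\tilde W$. Its determinant trivializes $\beta^r$, so $\delta\beta=0$ in $H^3(\tilde W,\R)$. Multiplying by $a_1$ and by $a_2$ gives $c_ia_1a_2=0$ for both $i$. By positivity, $ha_1a_2=0$ for a K\"ahler class $h$ on $M$.

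Suppose that $W$ dominates $\hat E$ and has dimension $d\geq2$. Then $\int_{\tilde W}h^{d-1}a_1a_2$ is, up to sign, the $h$-degree of a general fiber of $W\to\hat E$. That fiber is a subvariety of $M$ of dimension $d-1$, so its degree is positive. This is a contradiction.
\end{proof}

\subsection{Trivializing the gerbe}
Let $\{Z_i\}$ be the family consisting of all slices and all irreducible curves not contained in a slice. Any two members meet in a finite set. For a closed set $Z$, write $\O|_Z$ for the topological restriction of the structure sheaf of $M\times\hat E$.

The restriction of $\beta$ to each $Z_i$ is trivial as an $\O^*|_{Z_i}$-gerbe. Indeed, $\delta\beta$ restricts to zero on slices and on curves, so by the exponential sequence it is enough to check that $H^2(Z_i,\O|_{Z_i})=0$. For a slice this group is $H^2(M,\O)\otimes\O_{\hat E,\eta}=0$. A curve is a union of two Stein open subsets. These and their intersection have fundamental systems of Stein neighborhoods \cite{Siu}, so the vanishing follows from Mayer--Vietoris.

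Choose a trivialization $t_i$ over each $Z_i$, and a trivialization $t_x$ of the stalk of $\beta$ at each point $x$. Whenever $x\in Z_i$, choose an isomorphism from the stalk of $t_i$ at $x$ to $t_x$. For a finite set $I$ of indices, these isomorphisms glue the $t_i$ to a trivialization $t_I$ over $Z_I=\bigcup_{i\in I}Z_i$. The cocycle condition holds because all comparisons at $x$ pass through $t_x$. For the same reason, $t_{I'}$ restricts to $t_I$ when $I\subset I'$.

A complex supported on $Z_I$ is the same as a complex of $\O|_{Z_I}$-modules. So the $t_I$ give compatible equivalences
\[ D^b_{Z_I}(M\times\hat E,\beta)\simeq D^b_{Z_I}(M\times\hat E). \]
By Lemma \ref{supports}, the union of the left sides is all of $D^b(M\times\hat E,\beta)$. Since $\hat E\cong E$, the union of the right sides is the category in the theorem. \qed

\begin{eg}
Take $M=\P^1\times\P^1$. The Calabi--Eckmann manifold $S^3\times S^3$ with fiber $E_\tau$ is positive. So is the quotient by $q^\Z$ of the complement of the zero section in $\O(-1,-1)$, which is diffeomorphic to $S^1\times S^2\times S^3$. These two threefolds are therefore derived equivalent, and their common derived category embeds in $D^b(\P^1\times\P^1\times E_\tau)$.
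\end{eg}

\end{document}
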